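\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Set}{\textnormal{\bf Set}}
\newcommand{\sSet}{\textnormal{\bf sSet}}
\newcommand{\Op}{\textnormal{Op}}
\newcommand{\Alg}{\textnormal{Alg}}
\newcommand{\Seg}{\textnormal{Seg}}
\newcommand{\Fun}{\textnormal{Fun}}
\newcommand{\Map}{\textnormal{Map}}
\newcommand{\Conf}{\textnormal{Conf}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\lc}{\textnormal{lc}}
\newcommand{\Enrich}[1]{#1{\textnormal{-Cat}}}
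\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Iteration Theorem for Biclosed Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batanin, Cisinski and Weber asked for an inductive machine producing biclosed analogues of the Gray tensor product. We construct one. It yields biclosed monoidal categories $\W_0=\Set,\W_1,\W_2,\dots$ in which $\W_{n+1}$ consists of the categories strictly enriched in the functor category $\W_n^J$, for one fixed poset $J$. We prove that $\W_n$ has the homotopy theory of weak $n$-categories, and that its tensor product and internal homs derive to cartesian products and functor $n$-categories. Starting from simplicial sets gives the same results for $(\infty,n)$-categories.
\end{abstract}

\tableofcontents

\section{Tensor products and iterated enrichment}

Strict $n$-categories are obtained by enriching repeatedly over the cartesian product, but from dimension three onwards they do not account for all weak $n$-categories. In dimension three a change of tensor product repairs this. Every tricategory is equivalent to a category enriched in 2-categories with the Gray tensor product \cite{GPS}, and because this tensor product is biclosed, enriched category theory applies to the result. Batanin, Cisinski and Weber \cite{BCW} recover the Gray tensor product, and Crans' tensor product of Gray categories \cite{Crans}, from their lifting theorem for multitensors. At the end of their section 4 they name what is still missing: a biclosed version of such tensor products, coming from a general inductive machine.

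The direct continuation is blocked. Crans' tensor product is not closed, and Bourke and Gurski \cite{BG} proved that no tensor product makes the model category of Gray categories a monoidal model category. One response is to let the associativity constraints be non-invertible. This gives the lax tensor products of \cite{BCW2} in all dimensions, and the closed skew monoidal structures with which Bourke and Lobbia define semistrict 4-categories \cite{BL1,BL2}. It leaves open

\begin{question}\label{q:main}
Can one construct, by repeating a single procedure, biclosed monoidal categories $\W_n$ of strictly enriched categories, so that $\W_n$ has the homotopy theory of weak $n$-categories and its tensor product presents their cartesian product?
\end{question}

We answer question(\ref{q:main}) in the affirmative. Let $J$ be the poset of non-empty open intervals of $\R$, bounded or not, ordered by inclusion. Let $\C_n$ be the $\infty$-category of weak $n$-categories, which by \cite{Hau} may be taken in the sense of Tamsamani and Simpson. We prove the following.
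\begin{enumerate}
\item There are locally presentable biclosed monoidal categories $\W_n$ with $\W_0=\Set$ and
\[ \W_{n+1}=\Enrich{\W_n^J}, \]
where $\W_n^J$ has the pointwise tensor product (theorem(\ref{thm:biclosed})).
\item There are functors $N:\W_n\to\C_n$, each obtained from the previous one by change of enrichment, and each is a localisation (theorem(\ref{thm:iteration})).
\item The derived tensor product is the cartesian product, and both derived internal homs are the functor $n$-categories (theorem(\ref{thm:derived})).
\end{enumerate}
With $\W_0=\sSet$ the same statements hold for $(\infty,n)$-categories. The two cases are treated together.

An object of $\W_n$ has strictly associative and unital compositions, and no coherence cells are part of its structure. Its cells have supports in $J$, and the interchange law holds strictly for cells whose supports are suitably separated. Weak interchange is recovered by moving cells apart along equivalences.

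Three features of this answer should be kept in mind. Each step enriches over $\W_n^J$ and not over $\W_n$ itself, although by corollary(\ref{cor:enriched}) the $\W_n$-categories also model all weak $(n{+}1)$-categories. The categories $\W_2$ and $\W_3$ are not those of 2-categories and Gray categories, which is why \cite{BG} does not apply. Finally we construct no monoidal model structure, and derived functors are meant as absolute Kan extensions along $N$.

Several ideas are borrowed. Our tensor product imposes equations on the funny tensor product, whose role in higher dimensions was explained by Weber \cite{Web}. Strict commutation of separated objects, and the braiding it produces, come from algebraic quantum field theory \cite{DHR,FRS}, and the operads governing such nets were introduced in \cite{BSW}. Schlichtkrull and Solberg \cite{SS} used a diagram category to make $E_2$-structures strictly commutative, and Forcey \cite{For} iterated enrichment using a different tensor product at each stage. The description of independent moves by non-positively curved cube complexes is due to \cite{GP}; see also \cite{GM}.

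Other strictification results in all dimensions are known. Iterated weak enrichment gives cartesian closed models \cite{Sim}, whose outermost layer can be made strict \cite{BR}. Caviglia and Horel \cite{CaHo} model $(\infty,n)$-categories by strict $n$-categories internal to simplicial sets. Chanavat and Hadzihasanovic \cite{ChHa} prove a semistrictification theorem with weak units for a diagrammatic model. None of these iterates strict enrichment over biclosed bases.

The machine is built in section(\ref{sec:machine}), where we also show that an operad algebra in $\W_{n+1}$ unfolds into an algebra for a larger operad in $\W_n$. All later inductions use this unfolding. Section(\ref{sec:free}) describes the unfolded operads by cube complexes, and section(\ref{sec:comparison}) compares them with weak enrichment. The iteration theorem is proved in section(\ref{sec:iteration}), and the tensor product is derived in section(\ref{sec:derived}). Section(\ref{sec:low}) unpacks the lowest dimensions. The background on cube complexes and $\infty$-categories is collected in appendix(\ref{sec:background}).

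\section{The inductive machine}\label{sec:machine}

\subsection{Multimaps}
In the funny tensor product of two categories no interchange equation is imposed, and in the cartesian product all of them are. The idea is to impose the equation exactly when the first arrow is supported to the left of the second.

A \emph{net} is a functor with domain $J$. For $U,U'\in J$ we write $U<U'$ when every point of $U$ is less than every point of $U'$. We define by induction a symmetric multicategory $\W_n$, together with what it means for a multimap to be \emph{commutative} or \emph{ordered} in a pair $(i,j)$ of distinct variables. A multimap $(X_1,\dots,X_k)\to Z$ is called \emph{ordered} when it is ordered in $(i,j)$ for all $i<j$.

\medskip\noindent{\bf Initial step}. $\W_0$ is $\Set$ or $\sSet$. A multimap is a map out of the cartesian product, and it is commutative and ordered in every pair of variables.

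\medskip\noindent{\bf Inductive step}. An object $X$ of $\W_{n+1}$ consists of a set of objects, a net $U\mapsto X(x,y;U)$ in $\W_n$ for each pair of objects, and ordered multimaps
\[ \mu:(X(x_0,x_1;U),\dots,X(x_{k-1},x_k;U))\to X(x_0,x_k;U)\qquad(k\geq 0). \]
These are natural in $U$ and satisfy the usual unit and associativity axioms. We describe multimaps using variables, write $\alpha\cdot\beta$ for $\mu(\alpha,\beta)$, and omit the transition maps of nets. Functors are defined as for enriched categories. A multimap $(X_1,\dots,X_k)\to Z$ is a function of the objects which is separately functorial. That is, for each $i$ and each choice of objects in the other variables, one is given an extension of the resulting function to a functor $X_i\to Z$.

Given a binary multimap $f:(X,Y)\to Z$, objects $x,x',y,y'$ and intervals $U,U'\subseteq V$, there are two multimaps
\[ \lambda,\rho:(X(x,x';U),Y(y,y';U'))\to Z(f(x,y),f(x',y');V), \]
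\[ \lambda(\alpha,\beta)=f(\alpha,y)\cdot f(x',\beta),\qquad \rho(\alpha,\beta)=f(x,\beta)\cdot f(\alpha,y'). \]
Say that $f$ \emph{interchanges at $(U,U')$} when, for all choices of the remaining data, $\lambda=\rho$ and this multimap of $\W_n$ is commutative. Then $f$ is \emph{commutative} when it interchanges at every $(U,U')$, and \emph{ordered} when it interchanges whenever $U<U'$. A general multimap is commutative or ordered in $(i,j)$ when every binary multimap obtained by fixing objects in the other variables is so, the variable $i$ being taken first.

\medskip
Commutativity is symmetric in the two variables, and implies being ordered in both directions.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $f=g(h_1,\dots,h_k)$, and let $a$ and $b$ be distinct variables of $h_i$ and $h_j$. If $i=j$ and $h_i$ is commutative (resp.\ ordered) in $(a,b)$, or if $i\neq j$ and $g$ is so in $(i,j)$, then $f$ is so in $(a,b)$.
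\item $\W_n$ is complete. A multimap into a limit is a compatible family of multimaps, and it is commutative or ordered in a pair of variables iff each member of the family is. Composition with a monomorphism reflects both properties.
\item There are objects $\{Y,Z\}$ and natural bijections between multimaps $(X_1,\dots,X_k,Y)\to Z$ and $(X_1,\dots,X_k)\to\{Y,Z\}$. These preserve and reflect both properties in each pair of variables $X_i,X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything is clear in $\W_0$, and we proceed by induction.

(1): After fixing objects in the other variables, $f$ is a binary restriction of $h_i$ or of $g$ composed with unary maps. So its $\lambda$ and $\rho$ are those of this restriction composed with unary maps, and the inductive hypothesis applies.

(2): Limits are formed on objects and on homs, and so a monomorphism is monic on homs. The assertions then reduce to the same ones for $\lambda$ and $\rho$.

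(3): The objects of $\{Y,Z\}$ are the functors $Y\to Z$, its homs are
\[ \{Y,Z\}(F,G;U)=\prod_y Z(Fy,Gy;U), \]
and composition is componentwise. The bijection is immediate, and the last assertion follows from (2).
\end{proof}

The internal homs for ordered multimaps are cut out of $\{Y,Z\}$ by

\begin{lemma}\label{lem:centraliser}
Let $f:(X,Y)\to Z$ be a binary multimap of $\W_n$. There is a subobject $X^\circ$ of $X$ such that a multimap $h$ into $X$ factors through $X^\circ$ iff $f(h,-)$ is commutative in $(i,Y)$ for every variable $i$ of $h$. The same holds with ``ordered in $(i,Y)$'' or ``ordered in $(Y,i)$'' in place of ``commutative in $(i,Y)$''.
\end{lemma}
\begin{proof}
In $\W_0$ take $X^\circ=X$. For the inductive step call $U'$ \emph{relevant} to $U$ if, in the three respective cases, $U'$ is arbitrary, $U<U'$, or $U'<U$. Give $X^\circ$ the objects of $X$. For each choice of $y,y'$, relevant $U'$ and $V\supseteq U\cup U'$, the object $X(x,x';U)$ has two subobjects. One is the equaliser of the transposes of $\lambda$ and $\rho$ under lemma(\ref{lem:basic})(3). The other is given by the commutative case of the inductive hypothesis, applied to $\lambda$. Let $X^\circ(x,x';U)$ be the intersection of all of these. Thus a multimap $k$ into $X(x,x';U)$ factors through it iff for all such choices
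\begin{itemize}
\item[$(\dagger)$] $\lambda(k,-)=\rho(k,-)$, and this multimap is commutative in the pair formed by any variable of $k$ and the last variable.
\end{itemize}
An interval relevant to $U$ is relevant to every subinterval of $U$, so these subobjects form subnets. Identities satisfy $(\dagger)$. For variables $\alpha_1,\alpha_2$ in consecutive homs of $X^\circ$ we have
\begin{align*}
\lambda(\alpha_1\cdot\alpha_2,\beta)&=f(\alpha_1,y)\cdot\lambda(\alpha_2,\beta)=f(\alpha_1,y)\cdot\rho(\alpha_2,\beta)\\
&=\lambda(\alpha_1,\beta)\cdot f(\alpha_2,y')=\rho(\alpha_1,\beta)\cdot f(\alpha_2,y')=\rho(\alpha_1\cdot\alpha_2,\beta).
\end{align*}
By lemma(\ref{lem:basic})(1), the second expression is commutative in $(\alpha_2,\beta)$ and the fourth is commutative in $(\alpha_1,\beta)$. So $X^\circ$ is closed under composition, and its composition is ordered by lemma(\ref{lem:basic})(2). Finally $h$ factors through $X^\circ$ iff its restrictions to single variables do so on homs, and by $(\dagger)$ this is the stated condition.
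\end{proof}

Applying this to the evaluation $(\{Y,Z\},Y)\to Z$ gives

\begin{corollary}\label{cor:closed}
There are objects $[Y,Z]$ and $[Y,Z]'$ such that ordered multimaps $(X_1,\dots,X_k,Y)\to Z$ and $(Y,X_1,\dots,X_k)\to Z$ correspond naturally to ordered multimaps from $(X_1,\dots,X_k)$ to $[Y,Z]$ and $[Y,Z]'$ respectively.
\end{corollary}

\subsection{Unfolding operad algebras}
Operads are small, coloured, symmetric and set-valued, with inputs indexed by finite sets.

\begin{definition}\label{def:ordered}
An \emph{ordered operad} is an operad $H$ with a strict partial order $<_\theta$ on the inputs of each operation $\theta$, invariant under renaming inputs, and subject to the following axiom. If $a$ and $b$ are inputs of $\phi_i$ and $\phi_j$ and $a<b$ in the composite $\theta(\phi_1,\dots,\phi_k)$, then either $i<_\theta j$, or $i=j$ and $a<_{\phi_i}b$. A morphism $\varphi$ of ordered operads is an operad morphism such that $i<_{\varphi\theta}j$ implies $i<_\theta j$.

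An \emph{$H$-algebra in $\W_n$} is an algebra in the symmetric multicategory $\W_n$ such that each $\theta$ acts by a multimap which is ordered in $(i,j)$ if $i<_\theta j$, and commutative in $(i,j)$ if $i$ and $j$ are incomparable.
\end{definition}

Algebras restrict along morphisms, so they form a fibration $\Alg(\W_n)\to\Op$ over the category of ordered operads. The algebras of the \emph{trivial} operad, which has one colour and only the identity operation, are the objects of $\W_n$. The \emph{$k$-corolla} is freely generated by one operation with $k$ linearly ordered inputs and $k{+}1$ distinct colours. Its algebras are the ordered multimaps of arity $k$.

Let $S$ be an $H$-algebra in $\Set$. The \emph{unfolding} $H_S$ has as colours the quadruples $(c,s,t,U)$, where $c$ is a colour of $H$, $s,t\in S_c$ and $U\in J$. We call $U$ the \emph{support}. The generating operations are
\begin{itemize}
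\item transition maps $(c,s,t,U)\to(c,s,t,V)$ for $U\subseteq V$;
\item compositions $\mu:((c,s_0,s_1,U),\dots,(c,s_{k-1},s_k,U))\to(c,s_0,s_k,U)$;
\item whiskerings $(c_i,s,t,U)\to(c,\theta(\dots s\dots),\theta(\dots t\dots),U)$, one for each operation $\theta$ of $H$, input $i$, and choice of elements of $S$ at the other inputs.
\end{itemize}
The relations say that the first two kinds of generator define nets of categories, and that the whiskerings define an action of $H$ on them by separately functorial maps. In addition there are the \emph{interchange relations} $\lambda=\rho$ for the inputs $i,j$ of $\theta$ at $(U,U')$. These are imposed when $i$ and $j$ are incomparable, and when $i<_\theta j$ and $U<U'$.

A term in the generators lists its inputs from left to right. For inputs $a,b$ of an operation of $H_S$, put $a<b$ when $a$ precedes $b$ in every term representing it. Composing terms shows that this makes $H_S$ an ordered operad, and it is functorial in the pair $(H,S)$.

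\begin{lemma}\label{lem:unfold}
To give an $H$-algebra $X$ in $\W_{n+1}$ is to give an $H$-algebra $S$ in $\Set$ and an $H_S$-algebra $X'$ in $\W_n$, where $X'(c,s,t,U)=X_c(s,t;U)$. This identifies $\Alg(\W_{n+1})$ with the pullback of $\Alg(\W_n)\to\Op$ along $(H,S)\mapsto H_S$.
\end{lemma}
\begin{proof}
The data and equations agree by construction. The remaining conditions on $X$ are that each $\mu$ be ordered, and that the $\lambda$ of each interchange relation be commutative. These are among the conditions on $X'$, since the two inputs of such a $\lambda$ are incomparable.

Conversely suppose that they hold, and let $a,b$ be inputs of an operation of $H_S$. If $a<b$ then in any representing term $a$ and $b$ enter some $\mu$ in this order. So the operation is ordered in $(a,b)$ by lemma(\ref{lem:basic})(1). If $a$ and $b$ are incomparable then two representing terms list them in opposite orders. Only the interchange relations change the order of inputs. So in some representing term $a$ and $b$ enter through the two inputs of the $\lambda$ of an interchange relation, and the operation is commutative in $(a,b)$ by the same lemma.
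\end{proof}

It follows by induction that restriction along any $\varphi:H\to K$ in $\Op$ has a left adjoint $\varphi_!$. This is standard in $\W_0$. In $\W_{n+1}$, lemma(\ref{lem:unfold}) gives
\begin{equation}\label{eq:shriek}
\varphi_!(S,X')=(T,\varphi'_!X'),
\end{equation}
where $T=\varphi_!S$ and $\varphi':H_S\to K_T$ is the induced morphism.

\begin{theorem}\label{thm:biclosed}
Each $\W_n$ is a locally presentable biclosed monoidal category whose tensor product represents the ordered multimaps, and $\W_{n+1}=\Enrich{\W_n^J}$.
\end{theorem}
\begin{proof}
Let $\varphi$ be the inclusion of the $k$ input colours in the $k$-corolla. Restriction along $\varphi$ is a fibration, by precomposition, and so the unit of its left adjoint is invertible. Thus $\varphi_!(X_1,\dots,X_k)$ is a universal ordered multimap $(X_1,\dots,X_k)\to X_1\otimes\dots\otimes X_k$. By corollary(\ref{cor:closed}) it remains universal in the presence of further variables on either side. So the ordered multimaps form a representable multicategory \cite{Her}, that is, a monoidal category, and it is biclosed.

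The objects of $\W_{n+1}$ are then by definition the categories enriched in $\W_n^J$. If $\W_n$ is locally presentable then so is $\W_n^J$, whose tensor product is cocontinuous in each variable. Hence $\W_{n+1}$ is locally presentable by \cite{KL}.
\end{proof}

\section{Free algebras made explicit}\label{sec:free}

The operad $H_S$ is given by generators and relations, so we must check that it has the expected homotopy type. We isolate a condition on $H$ which guarantees this when $S$ is free, and which passes from $H$ to $H_S$.

An operad is \emph{$\Sigma$-free} when no operation is fixed by a non-trivial permutation of its inputs. An \emph{occurrence} in an operation $z$ is a factorisation $z=w\circ_a x$. Here the inputs of $x$ are some of those of $z$, and the inputs of $w$ are the others together with a new input $a$, the \emph{hole}. Let $(w_a,x_a)_{a\in A}$ be a finite family of occurrences in $z$, and $\prec$ a strict partial order on $A$. If the inputs of $w$ include $B\subseteq A$, write $w[x_B]$ for the result of substituting $x_b$ at each $b\in B$. An \emph{amalgam} of the family is an operation $w$ whose inputs include $A$, such that
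\begin{itemize}
\item $w[x_A]=z$, and $w[x_{A\setminus\{a\}}]=w_a$ for all $a\in A$;
\item $a<_w b$ implies $a\prec b$, for all $a,b\in A$.
\end{itemize}
By definition(\ref{def:ordered}), $w[x_{A\setminus B}]$ is then an amalgam of the subfamily $B$.

\begin{definition}\label{def:flag}
An ordered operad is \emph{flag} when it is $\Sigma$-free and, for every family of occurrences and every $\prec$,
\begin{itemize}
\item[(F1)] there is at most one amalgam;
\item[(F2)] if every two members have an amalgam, then so does the family.
\end{itemize}
\end{definition}

An operad with only identity operations is flag, since no two occurrences have an amalgam. Corollas are flag too. Two occurrences can then be amalgamated only when they are distinct inputs of the generating operation, and an amalgam is that operation with its inputs renamed.

For the rest of this section $H$ is flag and $S$ is the free $H$-algebra on a coloured set $G$. Let $\Gamma$ be a set whose elements $\gamma$ have colours $(c_\gamma,s_\gamma,t_\gamma,U_\gamma)$ of $H_S$. An element of the free $H$-algebra on $G\sqcup\Gamma$ is an isomorphism class of operations with inputs labelled in $G\sqcup\Gamma$. By $\Sigma$-freeness the isomorphisms are unique, so one may speak of the inputs of such an element. Those labelled in $\Gamma$ are its \emph{holes}. Call the element \emph{admissible} when $a<b$ implies $U_a<U_b$ for all holes $a,b$.

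Replacing a hole labelled $\gamma$ by $s_\gamma$ or $t_\gamma$ preserves admissibility. So the admissible elements with $k$ holes are the $k$-cubes of a directed cube complex $K(\Gamma)$ with vertex set $S$. We use the terminology of section(\ref{ssec:cubes}), and write $\Gamma_V=\{\gamma: U_\gamma\subseteq V\}$.

\begin{lemma}\label{lem:npc}
$K(\Gamma)$ is non-positively curved.
\end{lemma}
\begin{proof}
Represent a vertex by a labelled operation $z$. By $\Sigma$-freeness, a vertex of its link amounts to an element $\gamma$, a choice of $s_\gamma$ or $t_\gamma$, and an occurrence $(w,x)$ in $z$ such that $x$ represents the chosen element. In the same way a simplex of the link amounts to an amalgam of a family of these, where $a\prec b$ means $U_a<U_b$.

Suppose two vertices of a simplex coincide. They are $\prec$-incomparable, so their amalgam and its transpose are amalgams of the same pair. By (F1) these are equal, contradicting $\Sigma$-freeness. So simplices have distinct vertices. They are determined by their vertices by (F1), and the link is flag by (F2).
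\end{proof}

\begin{lemma}\label{lem:free}
The free $H_S$-algebra on $\Gamma$ has, at the colour $(c,s,t,V)$, the set of traces from $s$ to $t$ in $K(\Gamma_V)$.
\end{lemma}
\begin{proof}
Traces form nets of categories. Whiskering by an operation of $H$ takes admissible elements to admissible elements, and so acts on traces. Suppose that $\theta,i,j,U,U'$ give an interchange relation. Substituting edges of $K(\Gamma_U)$ and $K(\Gamma_{U'})$ at $i$ and $j$, and vertices elsewhere, gives an admissible square by definition(\ref{def:ordered}). So the relation holds for edges, and hence for traces. Thus we have an $H_S$-algebra.

Given a map from $\Gamma$ to another algebra, send an edge with hole $\gamma$ to the corresponding whiskering of the image of $\gamma$. The two paths around a square have the same image by an interchange relation. The remaining relations show that the resulting map on traces is a morphism. It is unique because every trace is built from $\Gamma$ by the generating operations.
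\end{proof}

Therefore an operation of $H_S$ with input set $I$ and output $(c,s,t,V)$, all inputs being supported in $V$, is a trace from $s$ to $t$ in $K(I)$ in which each element of $I$ labels exactly one event. Every term gives a representing path with the same order of inputs, and every representing path comes from a term. So the order on the inputs is the order on the events given by lemma(\ref{lem:traces}). Substitution at an input replaces its edge by a whiskered path with the same endpoints. We shall use the following consequence.
\begin{itemize}
\item[(P)] If $q$ covers $p$ in the order of $w$, then $p<q$ in any operation obtained from $w$ by substituting at other inputs.
\end{itemize}
Indeed $p$ and $q$ are consecutive in some path for $w$, where their edges span no square. The same two edges are consecutive in a path for the new operation.

\begin{proposition}\label{prop:flag}
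If $H$ is flag and $S$ is free, then $H_S$ is flag.
\end{proposition}
\begin{proof}
Let $\theta$ have input set $I$, and let $\Gamma$ be the set of colours of its inputs. The map $K(I)\to K(\Gamma)$ sends $\theta$ to a trace $\overline\theta$, and induces a bijection from $I$ to the events of $\overline\theta$. A permutation fixing $\theta$ commutes with this bijection, and so is trivial. Thus $H_S$ is $\Sigma$-free.

We prove (F1) and (F2) by induction on the size of $A$, the cases $|A|\leq1$ being trivial. Choose a $\prec$-maximal $a\in A$ and put $B=A\setminus\{a\}$. Whenever $B$ has an amalgam $w_B$, let $u$ be its initial factor on the down-closure of $B$. Let $y$ be the final factor of $w_a$ on the up-closure of $a$. Then $u[x_B]$ and $y[x_a]$ are an initial and a final factor of $z$. Denote their sets of events by $D$ and $E$.

(F1): Let $w$ be an amalgam, so that $w_B=w[x_a]$ is the unique amalgam of $B$. In $w$ the down-closure of $B$ and the up-closure of $a$ are disjoint, by maximality of $a$. So $w=u'\cdot v\cdot y'$, where $u'$ and $y'$ are the factors on these two sets. Now $w_B=u'\cdot v\cdot y'[x_a]$, and an initial factor inherits its order, so $u'=u$. Dually $y'=y$. Thus
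\begin{equation}\label{eq:uvy}
z=u[x_B]\cdot v\cdot y[x_a].
\end{equation}
This determines $v$ by lemma(\ref{lem:traces}), and hence $w$. It also shows that $D$ and $E$ are disjoint.

(F2): By induction $w_B$ exists. For $b\in B$ let $D_b$ be the set $D$ associated with the pair $\{b,a\}$. This pair has an amalgam, so $D_b$ is disjoint from $E$. An element $g$ of $D$ is either an input of some $x_b$, or a non-hole lying below a hole in $w_B$. In the second case follow a chain of covering relations from $g$ up to the first hole $b$. By (P) we have $g<b$ in $w_b$. In both cases $g\in D_b$.

So $D$ and $E$ are disjoint, and $z$ has a factorisation (\ref{eq:uvy}). Put $w=u\cdot v\cdot y$. By uniqueness of factorisations $w[x_a]=w_B$ and $w[x_B]=w_a$.

It remains to show that $b<_w b'$ implies $b\prec b'$ for holes. By transitivity we may assume that $b$ and $b'$ are joined by a chain of covering relations passing through no other hole. By (P) we then have $b<b'$ in the operation $w'$ obtained by filling all other holes. Since $u$ precedes $y$, we have $b\in B$. If $b'\in B$ then $w'$ is obtained from $w_B$ by substitution, so $b\prec b'$. If $b'=a$, then $w'$ and the given amalgam of $\{b,a\}$ are both amalgams for the linear order in which $b$ precedes $a$. They are equal by (F1), so again $b\prec b'$.
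\end{proof}

\section{Comparison with weak enrichment}\label{sec:comparison}

\subsection{The functor $N$}
The $\infty$-categories $\C_n$ and $\Seg(\C_n)$, and the completion functor $L:\Seg(\C_n)\to\C_{n+1}$, are recalled in section(\ref{ssec:infty}). Algebras in these $\infty$-categories are taken for the cartesian product, and the orders on inputs play no role in them.

For an ordered operad $H$, let $H{\ltimes}J$ be the operad with colours $(c,U)$ and the following operations $((c_i,U_i))_i\to(c,V)$. They are the $\theta:(c_i)_i\to c$ of $H$ such that $(U_i)_i$ lies in the poset
\[ \Conf_\theta(V)=\{(U_i)_i : U_i\subseteq V,\ \text{and } U_i<U_j \text{ whenever } i<_\theta j\}. \]
These compose by definition(\ref{def:ordered}). Let $p:H{\ltimes}J\to H$ be the projection.

\begin{lemma}\label{lem:pstar}
Each $\Conf_\theta(V)$ is weakly contractible. For algebras in an $\infty$-category with limits, $p^*$ is fully faithful and has a right adjoint with $(p_*Y)_c=\lim_{U\in J}Y_{c,U}$.
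\end{lemma}
\begin{proof}
The elements of $\Conf_\theta(V)$ are the open boxes contained in the non-empty open convex set of points $(r_i)$, with $r_i\in V$, such that $r_i<r_j$ whenever $i<_\theta j$. The boxes containing a given point form a codirected poset. So the first claim follows from \cite[A.3.1]{HA}.

Regard $p$ as a functor between categories of operators. Its fibre over a list $c=(c_i)_{i\in I}$ is $J^I$. Given an arrow $c\to p(d)$, its lifts with target $d$ form a product of posets $\Conf_\theta(V)$ and copies of $J$, which is weakly contractible. So $J^I$ is initial in $c/p$, and the right Kan extension of an algebra $Y$ along $p$ has value
\[ \lim_{(U_i)\in J^I}\prod_i Y_{c_i,U_i}\simeq\prod_i\lim_{U\in J}Y_{c_i,U} \]
at $c$. It is therefore an algebra. Since $J$ is weakly contractible the unit is invertible.
\end{proof}

By this formula $p_*$ commutes with restriction along morphisms of ordered operads. So it is natural in $H$ \cite[4.7.4.18]{HA}.

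An $H_S$-algebra in $\Set$ gives categories $X_c(U)$ with object sets $S_c$. An operation of $H{\ltimes}J$ acts by a separately functorial map satisfying $\lambda=\rho$ in every pair of variables, that is, by a functor $\prod_iX_{c_i}(U_i)\to X_c(V)$. Taking nerves gives an $H{\ltimes}J$-algebra $\nu X$ in simplicial sets.

This construction extends to algebras in $\C_n$. Let $\ca T$ be the category of elements of the functor
\[ (H{\ltimes}J)^\otimes\times\Delta^{\op}\to\Set,\qquad ((c_i,U_i)_i,[r])\mapsto\prod_iS_{c_i}^{r+1}. \]
Send an object $(s_{i0},\dots,s_{ir})_i$ of $\ca T$ to the list of colours $(c_i,s_{i,l-1},s_{il},U_i)_{i,l}$. A morphism of $\ca T$ acts on strings of arrows in $\nu X$ by operations of $H_S$, using each arrow at most once. Operations are determined by their actions on algebras in $\Set$, so this defines a functor $\ca T\to H_S^\otimes$, natural in $(H,S)$. Given an $H_S$-algebra $B$ in $\C_n$, restrict it to $\ca T$ and sum over the fibres of $\ca T$, the sums being formed in the presheaf category $\ca X_n\supseteq\C_n$. The result is an $H{\ltimes}J$-algebra $\nu B$ in $\Seg(\C_n)$, with
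\[ (\nu B)_{c,U,r}=\coprod_{s_0,\dots,s_r}\ \prod_{l=1}^rB(c,s_{l-1},s_l,U). \]

Let $\ca F(H,S)$ be the $\infty$-category of $H$-algebras in $\Seg(\C_n)$ whose algebra of objects is $S$, and put
\[ \Phi=p_*\nu:\Alg_{H_S}(\C_n)\to\ca F(H,S). \]
This is natural in $(H,S)$, and the homs of $\Phi B$ are the limits $\lim_UB(c,s,t,U)$. Call $B$ \emph{$J$-constant} when its transition maps are equivalences. In that case the homs of $\Phi B$ are the $B(c,s,t,\R)$.

\begin{definition}\label{def:N}
Define functors $N:\Alg(\W_n)\to\Alg(\C_n)$ over $\Op$, commuting with restriction, as follows. For $n=0$ apply the product-preserving functor $\W_0\to\C_0$. For $X=(S,X')$ as in lemma(\ref{lem:unfold}) put
\[ NX=L\Phi NX'. \]
A \emph{weak equivalence} is a map inverted by $N$. Every object of $\W_0$ is \emph{locally constant}. An object $X$ of $\W_{n+1}$ is \emph{locally constant} when each $X(x,y;U)$ is so and all transition maps are weak equivalences. An algebra is locally constant when it is so at each colour.
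\end{definition}

For the trivial operad this gives $N:\W_n\to\C_n$. If $X\in\W_{n+1}$, then $NX$ is the completion of the $\C_n$-enriched $\infty$-category with the objects of $X$ and homs $\lim_UN(X(x,y;U))$. So a map of locally constant objects is a weak equivalence iff it is essentially surjective and a weak equivalence on each $X(x,y;\R)$.

\subsection{Unfolding loses no information}
\begin{proposition}\label{prop:psi}
If $H$ is flag and $S$ is free, then $\Phi$ has a fully faithful left adjoint $\Psi$, whose essential image consists of the $J$-constant algebras.
\end{proposition}
\begin{proof}
The definition of $\Phi$ makes sense with $\C_n$ replaced by spaces, and it suffices to treat that case. Indeed the result then holds pointwise for $\ca X_n$. The functor $\Psi$ does not change homs, and $\Phi$ takes limits of them, so both restrict to $\C_n$.

Over a fixed set of objects the Segal conditions involve only finite products. So the functor sending an object of $\ca F(H,S)$ to its family of homs is conservative and preserves sifted colimits. Let $\Gamma$ be a family of sets indexed by the triples $(c,s,t)$. We shall show that
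\begin{itemize}
\item there is a free object $Y(\Gamma)$ of $\ca F(H,S)$ on $\Gamma$;
\item $\Psi$ is defined at $Y(\Gamma)$, with $J$-constant value and invertible unit.
\end{itemize}
This suffices. The $Y(\Gamma)$ then generate $\ca F(H,S)$ under sifted colimits. The $J$-constant algebras are closed under sifted colimits, and on them $\Phi$ is conservative and preserves sifted colimits.

Let $S$ be free on $G$. Let $P(\Gamma)$ be the simplicial $H$-algebra in $\Set$ obtained from the constant algebra $S$ by freely attaching an edge $s_\gamma\to t_\gamma$ for each $\gamma$. In degree $r$ it is free on $G\sqcup(\Gamma\times\{1,\dots,r\})$, where $\{1,\dots,r\}$ indexes the non-constant maps $[r]\to[1]$. In each degree the defining pushout is a coproduct of free algebras, and $H$ is $\Sigma$-free. So it is also a pushout of $H$-algebras in simplicial spaces. Its Segal reflection $L_0P(\Gamma)$ is therefore the required $Y(\Gamma)$, provided its algebra of objects is $S$, which will follow from (\ref{eq:key}).

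Let $\Gamma_q$ be the set of pairs $(\gamma,U_0\subseteq\dots\subseteq U_q)$, such a pair having support $U_q$. The net $V\mapsto(\Gamma_q)_V$ is a coproduct of representables. Its realisation in $q$ is the constant net $\Gamma$, since $J/V$ has a top element. Let $A_q$ be the free $H_S$-algebra on $\Gamma_q$, and put $A=\colim_qA_q$. Maps $A\to B$ then correspond to maps $\Gamma\to\lim_JB$, so $A$ is the value of $\Psi$ at the free object on $\Gamma$. By proposition(\ref{prop:flag}) $H_S$ is $\Sigma$-free, so $A_q$ is discrete and is given by lemma(\ref{lem:free}).

Let $T_q(V)$ be the triangulation of $K((\Gamma_q)_V)$. It consists of those simplices of $P(\Gamma_q)$ which are admissible and have all holes supported in $V$. By definition(\ref{def:ordered}) the $T_q(V)$ form an $H{\ltimes}J$-algebra. There are maps of such algebras, natural in $q$,
\[ p^*P(\Gamma)\longleftarrow T_q\longrightarrow\nu A_q. \]
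The right hand map is inner anodyne at each colour, by lemmas(\ref{lem:npc}) and (\ref{lem:anodyne}).

The left hand map forgets the chains of intervals. Fix $V$ and a simplex of $P(\Gamma)$. By $\Sigma$-freeness, a lift of this simplex to $T_q(V)$ is a choice of a chain in $J/V$ for each hole, such that the top intervals satisfy $U_a<U_b$ whenever $a<b$. As $q$ varies these lifts form the nerve of the poset $\Conf(V)$ of the ordered set of holes. This is weakly contractible by the argument of lemma(\ref{lem:pstar}). So $\colim_qT_q\to p^*P(\Gamma)$ is an equivalence.

Since $L_0$ preserves colimits and $\nu$ preserves sifted colimits, we obtain an equivalence of $H{\ltimes}J$-algebras under $S$
\begin{equation}\label{eq:key}
p^*L_0P(\Gamma)\simeq\nu A.
\end{equation}
Thus $L_0P(\Gamma)$ has objects $S$, and $A$ is $J$-constant. Both maps out of $T_q$ respect the generating edges, so the adjunct $Y(\Gamma)\to p_*\nu A$ of (\ref{eq:key}) is the unit. It is invertible because $p^*$ is fully faithful.
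\end{proof}

\section{The iteration theorem}\label{sec:iteration}

To see that $N$ is a localisation we show that every diagram in $\C_n$ has a weakly contractible category of strict models. Unfolding changes the operad, so the induction must allow diagrams of algebras over varying operads.

Fix a small category $\ca D$ and a functor $H:\ca D\to\Op$ whose values are flag. A \emph{strict diagram} is a lift of $H$ to $\Alg(\W_n)$, and a \emph{weak diagram} is a lift to $\Alg(\C_n)$. Given a strict diagram $X$ and a map $B\to NX$ of weak diagrams, let $\ca R(X,B)$ be the $\infty$-category whose objects consist of a locally constant strict diagram $Y$, a map $Y\to X$, and an equivalence $NY\simeq B$ over $NX$.

\begin{proposition}\label{prop:contractible}
$\ca R(X,B)$ is weakly contractible.
\end{proposition}
\begin{proof}
{\bf Initial step}. For $\W_0=\Set$ the functor $N$ is the identity. Let $\W_0=\sSet$. The algebras of a $\Sigma$-free operad form a simplicial combinatorial model category \cite{BM}, which presents its algebras in spaces \cite{PS}. By \cite[theorem 1.1]{Har}, the strict diagrams form a model category $\ca M$ presenting the weak diagrams. Its fibrations, weak equivalences and pullbacks are those of $\sSet$, so it is right proper. Hence $\ca M/X$ presents the slice over $NX$ \cite[\S7.6]{Cis}. For any model category, the nerve of the weak equivalences is equivalent to the core of the localisation \cite{DK}, \cite[\S7.6]{Cis}. This is the claim.

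{\bf Inductive step}. Write $X=(T,X')$, and let $B_0$ be the diagram of algebras of objects of $B$. Let $\ca B$ be the $\infty$-category of diagrams $S$ of algebras in $\Set$ equipped with a map
\[ S\to T\times_{(NX)_0}B_0 \]
for which $S\to B_0$ is surjective on components. Taking objects gives a functor $\ca R(X,B)\to\ca B$. Pulling $Y$ back along a morphism of $\ca B$ preserves local constancy and does not change $NY$, so this functor is a cartesian fibration.

Let $\ca B_f\subseteq\ca B$ and $\ca R_f\subseteq\ca R(X,B)$ be the full subcategories on which all the algebras in $S$ are free. Pulling back along the counit $FS\to S$, where $FS$ is the free algebra on the elements of $S$, gives a functor $\ca R(X,B)\to\ca R_f$ with a natural transformation to the identity. So $\ca R_f\to\ca R(X,B)$ is a weak homotopy equivalence.

The $\infty$-category $\ca B_f$ is non-empty. Indeed $T\to(NX)_0$ is surjective on components, so we may choose sets $G_d$ of points of the pullback meeting every component of $B_0(d)$, for each $d\in\ca D$. The free diagram of algebras in spaces on these points has at $d$ the free algebra on $\coprod_{d'\to d}G_{d'}$, which is discrete by $\Sigma$-freeness. Likewise $\ca B_f$ has binary coproducts, computed objectwise. So $\ca B_f$ is weakly contractible, and it remains to show that the fibres of $\ca R_f\to\ca B_f$ are.

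Fix $S\in\ca B_f$, and let $X'_S$ be the restriction of $X'$ along $H_S\to H_T$. By lemma(\ref{lem:unfold}) and (H1), an object of the fibre consists of
\begin{itemize}
\item a locally constant diagram $Y'$ of $H_S$-algebras with $NY'$ $J$-constant;
\item a map $Y'\to X'_S$;
\item an equivalence $\Phi NY'\simeq B|_S$ over $\Phi NX'_S\simeq(NX)|_S$.
\end{itemize}
The functor $\Phi$ commutes with restriction, so the left adjoints of proposition(\ref{prop:psi}) assemble to a left adjoint $\Psi$ on diagrams \cite[7.3.2.6]{HA}. It is fully faithful, with image the $J$-constant diagrams. The fibre is therefore $\ca R(X'_S,\Psi(B|_S))$. The values of $H_S$ are flag by proposition(\ref{prop:flag}), so this is weakly contractible by induction.
\end{proof}

Write $\W_n^{\lc}$ for the full subcategory of locally constant objects.

\begin{theorem}\label{thm:iteration}
\emph{({\bf Iteration theorem})} The functor $N:\W_n\to\C_n$ exhibits $\C_n$ as the localisation of $\W_n$ at the weak equivalences. The same holds for any full subcategory of $\W_n$ containing $\W_n^{\lc}$. In particular every object of $\C_n$ is equivalent to $NX$ for some locally constant $X$.
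\end{theorem}
\begin{proof}
Take $\ca D=[k]$ and $H$ constant at the trivial operad. If $X$ is terminal then so is $NX$. Proposition(\ref{prop:contractible}) then says that $\Fun([k],\W_n^{\lc})\to\Fun([k],\C_n)$ has weakly contractible fibres. By (H4), $N$ restricted to $\W_n^{\lc}$ is a localisation.

Let $\ca A$ be a full subcategory containing $\W_n^{\lc}$. Let $\ca Q$ be the full subcategory of its arrow category on the weak equivalences $Y\to X$ with $Y$ locally constant. Proposition(\ref{prop:contractible}) with $B=NX$, and (H4), show that the target functor $t:\ca Q\to\ca A$ is a localisation. So $t$ becomes an equivalence once we invert the arrows inverted by $Nt$ and by $N$. The functor $\delta:\W_n^{\lc}\to\ca Q$ sending $Y$ to its identity is left adjoint to the source functor. Its unit is the identity and its counit is inverted by $Nt$, so $\delta$ also becomes an equivalence. Hence so does the inclusion $t\delta:\W_n^{\lc}\to\ca A$.
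\end{proof}

A category enriched in $\W_n$ is an object of $\W_{n+1}$ whose nets are constant.

\begin{corollary}\label{cor:enriched}
The functor $N:\Enrich{\W_n}\to\C_{n+1}$ is a localisation.
\end{corollary}
\begin{proof}
Let $\ca A\subseteq\W_{n+1}$ consist of the objects whose transition maps are weak equivalences. Evaluation at $\R$ is left adjoint to the inclusion of $\Enrich{\W_n}$ in $\ca A$, and the unit is a weak equivalence. So the two categories have the same localisation, and theorem(\ref{thm:iteration}) applies to $\ca A$.
\end{proof}

\section{Derived tensor products}\label{sec:derived}

Applying $N$ to the universal algebra of the $k$-corolla gives a natural comparison map
\begin{equation}\label{eq:comparison}
NX_1\times\dots\times NX_k\to N(X_1\otimes\dots\otimes X_k).
\end{equation}
We now identify a class of objects for which it is invertible.

\begin{definition}\label{def:cellular}
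Let $H$ be flag. Every $H$-algebra in $\Set$ is \emph{cellular}, and one in $\sSet$ is cellular when it is cofibrant. An $H$-algebra $(S,X')$ in $\W_{n+1}$ is \emph{cellular} when $S$ is free, $X'$ is cellular, and $NX'$ is $J$-constant.
\end{definition}

This makes sense by proposition(\ref{prop:flag}), and cellular algebras are locally constant.

\begin{lemma}\label{lem:Q}
Every locally constant algebra $X$ of a flag operad $H$ has a weak equivalence $QX\to X$ with $QX$ cellular, functorially in $(H,X)$.
\end{lemma}
\begin{proof}
In $\Set$ take $QX=X$, and in $\sSet$ take the diagonal of the standard resolution by free algebras. For $X=(S,X')$, restrict $X'$ along $H_{FS}\to H_S$ and apply $Q$ to the result. The resulting map to $X$ is surjective on objects and a weak equivalence on homs.
\end{proof}

\begin{proposition}\label{prop:shriek}
Let $\varphi:H\to K$ be a morphism of flag operads and $X$ a cellular $H$-algebra in $\W_n$. Then $\varphi_!X$ is cellular, and for every $K$-algebra $B$ in $\C_n$ the unit induces an equivalence
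\[ \Map(N\varphi_!X,B)\simeq\Map(NX,\varphi^*B). \]
\end{proposition}
\begin{proof}
This is trivial in $\Set$, and holds in $\sSet$ because $\varphi_!$ is left Quillen. For the inductive step write $\varphi_!X=(T,Z')$ as in (\ref{eq:shriek}), so that $Z'=\varphi'_!X'$. The algebra $T$ is free on the generators of $S$, and $Z'$ is cellular by induction. Write $\varphi^*$ also for the restriction $\ca F(K,T)\to\ca F(H,S)$. Since $NX'$ is $J$-constant, the inductive hypothesis and proposition(\ref{prop:psi}) give, for every $K_T$-algebra $B'$,
\[ \Map(NZ',B')\simeq\Map(NX',\varphi'^*B')\simeq\Map(\Phi NX',\varphi^*\Phi B'). \]
So $\Map(NZ',-)$ inverts the counits $\Psi\Phi B'\to B'$. Taking $B'=NZ'$ shows that $NZ'$ is a retract of a $J$-constant algebra, and hence is $J$-constant. Thus $\varphi_!X$ is cellular. Taking $B'=\Psi Y$ for $Y\in\ca F(K,T)$ now gives
\begin{equation}\label{eq:fibrewise}
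\Map(\Phi NZ',Y)\simeq\Map(\Phi NX',\varphi^*Y).
\end{equation}
The two mapping spaces in the statement lie over $\Map(T,B_0)$ and $\Map(S,\varphi^*B_0)$. These agree, because $S$ and $T$ are free on the same set as algebras in spaces. The map on the fibres over a given $T\to B_0$ is (\ref{eq:fibrewise}) with $Y=B|_T$.
\end{proof}

The \emph{left derived functor} of $F:\W_n\to\W_n$ is the right Kan extension of $NF$ along $N$, and the \emph{right derived functor} is the left Kan extension. They are \emph{absolute} when preserved by every functor out of $\C_n$.

\begin{theorem}\label{thm:derived}
\begin{enumerate}
\item Every object of $\W_n$ receives a weak equivalence from a cellular object.
\item If $X_1,\dots,X_k$ are cellular, then their tensor product is locally constant and \emph{(\ref{eq:comparison})} is an equivalence.
\item Let $Y$ be cellular. Then $-\otimes Y$ and $Y\otimes-$ have the absolute left derived functor $-\times NY$, while $[Y,-]$ and $[Y,-]'$ have the absolute right derived functor $\Fun(NY,-)$.
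\end{enumerate}
\end{theorem}
\begin{proof}
(1): $\ca R(X,NX)$ is non-empty. Apply lemma(\ref{lem:Q}) to an object of it.

(2): Cellularity for a disjoint union of operads is tested on each summand. So $(X_1,\dots,X_k)$ is a cellular algebra of the operad consisting of the $k$ input colours of the corolla. Apply proposition(\ref{prop:shriek}) to the inclusion of this operad in the corolla. On algebras in $\C_n$ the left adjoint to restriction along this inclusion forms the cartesian product.

(3): We treat $F=-\otimes Y$ and $G=[Y,-]$, the other case being the same. Put $F'=-\times NY$ and $G'=\Fun(NY,-)$, and let $\kappa:F'N\to NF$ be (\ref{eq:comparison}). Take $t:\ca Q\to\W_n$ as in the proof of theorem(\ref{thm:iteration}), and let $s$ be the source functor followed by $Q$. There is a natural weak equivalence $s\to t$, and $\kappa s$ is invertible by (2).

Let $E,E'$ be functors out of $\C_n$ with a common codomain, and put $P=EN$. For any functor $M$ parallel to $P$, the composite
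\[ \Map(P,M)\to\Map(Ps,Ms)\to\Map(Ps,Mt) \]
is an equivalence, since $t$ is a localisation and $Ps\simeq Pt$. So $\Map(P,M)$ is a retract of $\Map(Ps,Ms)$, naturally in $M$. Hence $\Map(P,E'\kappa)$ is a retract of an equivalence, and as $N$ is a localisation we obtain
\[ \Map(E,E'F')\simeq\Map(EN,E'F'N)\simeq\Map(EN,E'NF). \]
This is the claim for $F$. The claim for $G$ follows by the formal argument of \cite{Mal,Rod}: the adjunctions $F'\dashv G'$ and $F\dashv G$ turn the last equivalence into
\[ \Map(EG',E')\simeq\Map(ENG,E'N).\qedhere \]
\end{proof}

\section{Low dimensions}\label{sec:low}

Take $\W_0=\Set$.

\begin{example}
A locally constant object of $\W_1$ is an ordinary category. Any two of its arrows can be given separated supports, so an ordered multimap between such objects is a functor out of the cartesian product. Hence a locally constant object of $\W_2$ is a net of 2-categories with a fixed set of objects, whose transition maps are equivalences on homs.
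\end{example}

\begin{example}
Let $X\in\W_3$ be locally constant and $x$ an object of $X$. The endomorphisms of the identity of $x$ in $X(x,x;\R)$ form a net $U\mapsto M(U)$ of strict monoidal categories, whose transition maps are equivalences. Composition in $X$ is ordered, so objects and arrows coming from disjoint intervals commute strictly. No braiding is specified. One obtains it by replacing $a$ and $b$ by isomorphic objects supported on intervals $U<U'$, as in the theory of superselection sectors \cite{DHR,FRS}. The opposite choice $U'<U$ may give a different isomorphism $ab\cong ba$. This is how $\W_3$ escapes the Eckmann--Hilton argument.
\end{example}

\appendix

\section{Cube complexes and $\infty$-categories}\label{sec:background}

\subsection{Traces}\label{ssec:cubes}
A cube complex $K$ is \emph{directed} when its edges are oriented so that opposite edges of each square are oriented alike. It is \emph{non-positively curved} when its vertex links are flag simplicial complexes. A \emph{trace} is a directed edge path, taken modulo the moves which exchange the two directed paths around a square. Traces form a category.

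\begin{lemma}\label{lem:traces}
Let $K$ be directed and non-positively curved. Each trace has a finite poset of \emph{events} with the following properties.
\begin{enumerate}
\item The representing paths correspond to the linear extensions of this poset. Their edges correspond to the events, compatibly with square moves.
\item The factorisations of the trace as an initial and a final factor correspond bijectively to the down-closed sets of events. The factors inherit their orders.
\item Consecutive edges of a representing path span a cube iff their events form an antichain, and the cube is then unique.
\end{enumerate}
\end{lemma}
\begin{proof}
The universal cover of a component of $K$ is CAT(0) by Gromov's criterion, which holds in any dimension \cite[appendix B]{Lea}. Its hyperplanes separate it, and an edge path is geodesic iff it crosses no hyperplane twice \cite{Sag}. All edges crossing a given hyperplane point to the same side. So a lifted directed path is geodesic, and every geodesic with the same endpoints is directed.

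The interval between these endpoints is a finite convex subcomplex. By \cite[theorem 2.5, lemma 3.2]{AOS} its vertices are the down-closed subsets of a poset, whose elements are the hyperplanes crossed. Its cubes are obtained by removing maximal elements from such a subset. Take this as the poset of events. Any two linear extensions are related by exchanges of adjacent incomparable elements, that is, by square moves, and the three statements follow.
\end{proof}

An $r$-simplex of the \emph{triangulation} $TK$ is a cube $[1]^k$ of $K$ with a monotone map $[r]\to[1]^k$ which is non-constant in each coordinate.

\begin{lemma}\label{lem:anodyne}
If $K$ is directed and non-positively curved, then the map from $TK$ to the nerve of the category of traces is inner anodyne.
\end{lemma}
\begin{proof}
By lemma(\ref{lem:traces}), $TK$ is the simplicial subset of those chains whose composite has an antichain as its poset of events. Attach the other chains in order of the number of events of their composite. Let a trace have poset $P$, not an antichain, and let $B$ be the nerve of the poset of non-empty proper down-closed subsets of $P$. The chains with this composite are attached by a pushout of
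\[ \partial B=(\Delta^0\star B)\cup_B(B\star\Delta^0)\longrightarrow\Delta^0\star B\star\Delta^0. \]
Intersection with the set of minimal elements of $P$ deforms this poset onto a subposet with a top element. So $B$ is weakly contractible, and the inclusion of a vertex $b$ in $B$ is anodyne.

For a horn $A=\Lambda^r_i\subset A'=\Delta^r$, the inclusion of $\partial A'\cup(\Delta^0\star A\star\Delta^0)$ in $\Delta^0\star A'\star\Delta^0$, with $\partial$ as in the display, is the inner horn $\Lambda^{r+2}_{i+1}\subset\Delta^{r+2}$. So the corresponding inclusion is inner anodyne for every anodyne $A\subseteq A'$, in particular for $\{b\}\subseteq B$. Finally $\partial B\to\partial B\cup(\Delta^0\star\{b\}\star\Delta^0)$ is a pushout of $\Lambda^2_1\subset\Delta^2$.
\end{proof}

\subsection{Weak enrichment}\label{ssec:infty}
Let $\ca X_n$ be the $\infty$-category of $n$-fold simplicial spaces. Let $\C_0\subseteq\ca X_0$ consist of the sets if $\W_0=\Set$, and of all spaces if $\W_0=\sSet$. Given $\C_n\subseteq\ca X_n$, let $\Seg(\C_n)$ consist of the Segal objects $Y$ in $\ca X_n$ for which $Y_0$ is constant and the fibres of $Y_1\to Y_0\times Y_0$ lie in $\C_n$. These fibres are the \emph{homs} of $Y$. Let $\C_{n+1}$ consist of the complete ones. This defines weak $n$-categories and $(\infty,n)$-categories in the two respective cases \cite{GH,Hau}.

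An $H$-algebra in an $\infty$-category with finite products is a functor on the category of operators $H^\otimes$ which sends each list of colours to the product of the values at its entries \cite[\S2.4.1]{HA}. We use the following facts.

\begin{itemize}
\item[(H1)] $\C_n$ is cartesian closed and closed under limits in $\ca X_n$, and $\Seg(\C_n)$ is closed under limits in $\ca X_{n+1}$. The inclusion of $\C_{n+1}$ in $\Seg(\C_n)$ has a left adjoint $L$, which preserves finite products and inverts exactly the fully faithful and essentially surjective maps. A map into a complete $Y$ is essentially surjective iff it is surjective on the components of $Y_0$. The functor $Y\mapsto Y_0$ is a cartesian fibration whose cartesian arrows are the fully faithful maps \cite{Rez,GH,Hau}. We write $Y|_S$ for the pullback of $Y$ along $S\to Y_0$. Since everything here preserves finite products, the same holds for $H$-algebras.
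\item[(H2)] The reflection $L_0$ of simplicial spaces onto Segal spaces preserves finite products \cite{Rez}. It inverts inner anodyne maps of simplicial sets \cite{JT}.
\item[(H3)] The forgetful functor on $H$-algebras in spaces is conservative, preserves sifted colimits, and has a left adjoint given by homotopy orbits of operations \cite[\S\S3.1--3.2]{HA}. So if $H$ is $\Sigma$-free, the free algebra on a set is the ordinary free algebra.
\item[(H4)] Let $f:\ca A\to\ca B$ be a functor of $\infty$-categories such that each $\Fun([k],\ca A)\to\Fun([k],\ca B)$ has weakly contractible fibres. Then $f$ is the localisation at the arrows it inverts. This criterion is from \cite{Hin}. It also follows from \cite{MG}, since the hypothesis identifies the Rezk nerve of $\ca A$ with that of $\ca B$.
\end{itemize}

\end{document}
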